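\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\hbx}{\hat{\mathbf x}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\dq}{\,\frac{dq}{(2\pi)^3}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fp}{f.p.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diagonal Expansion of the One-Particle Density Matrix]{Complete Asymptotic Expansion of the One-Particle Coulombic Density Matrix at the Diagonal}
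\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any number of electrons, the one-particle density matrix of a Coulombic eigenfunction is shown to have an expansion to all orders at the diagonal, away from the nucleus. The first singular term is $|x-y|^5$ times an explicit multiple of the on-top pair density. The two-electron form of the singularity persists up to order nine. At order ten, triple collisions produce a term $|x-y|^{10}\log|x-y|$, whose coefficient is computed. The proof rests on expansions of the wavefunction at arbitrary collisions.
\end{abstract}

\maketitle

\section{Introduction and results}

An atom with $N\ge2$ electrons, at positions $\bx=(x_1,\dots,x_N)\in\R^{3N}$, and a nucleus of charge $Z>0$ held at the origin is described by
\begin{equation}
H=-\Delta+V,\qquad V(\bx)=-\sum_{j=1}^N\frac{Z}{|x_j|}+\sum_{j<k}\frac1{|x_j-x_k|}.
\end{equation}
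Throughout, $\psi\in H^2(\R^{3N})$ satisfies $H\psi=E\psi$. Spin is ignored and no symmetry is imposed. With $\hbx=(x_2,\dots,x_N)$, the \emph{one-particle density matrix} and the \emph{density} are
\begin{equation}
\g(x,y)=\int_{\R^{3N-3}}\psi(x,\hbx)\overline{\psi(y,\hbx)}\,d\hbx,\qquad \rho(x)=\g(x,x).
\end{equation}

The density is real analytic away from the nucleus \cite{FHHS04}, and $\g$ is real analytic where $x\ne0$, $y\ne0$ and $x\neq y$ \cite{HS22,J22}. At the diagonal, Cioslowski \cite{C20} predicted a cusp of the form $|x-y|^5$. Its counterpart in momentum space is the $|p|^{-8}$ tail familiar in physics \cite{Kim,HBZ}. Hearnshaw and Sobolev \cite{HS23} proved that four derivatives of $\g$ stay bounded at the diagonal and that the fifth grows at most logarithmically. Hearnshaw \cite{H} removed the logarithm. His theorem states that, for $|\alpha|+|\beta|=5$ and $0<|x-y|\le m_0/2$, where $m_0=\min\{1,|x|,|y|\}$,
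\begin{equation}\label{eq:H}
|\partial_x^\alpha\partial_y^\beta\g(x,y)|\le Cm_0^{-n}\|\rho\|_{L^1(B(x,1))}^{1/2}\|\rho\|_{L^1(B(y,1))}^{1/2},
\end{equation}
with $n=3$ if $\alpha,\beta\ne0$, and $n=4$ otherwise.

These are upper bounds, and they do not identify the singularity. Jecko and No\^us \cite{JN} did identify it for the $(N-1)$-particle density matrix, and hence for $\g$ when $N=2$. They use the analytic representation of $\psi$ from \cite{FHHS09}, which is available only where a single pair collides. For $N\ge3$ the integral defining $\g$ runs over multiple collisions. To our knowledge the cusp has then been detected only indirectly, through the eigenvalue asymptotics of Sobolev \cite{S22} and of Fournais and Sobolev \cite{FS26}. Here we expand $\g$ to all orders for every $N$.

We use the variables
\[
X=\tfrac12(x+y),\qquad t=x-y,\qquad\text{and write}\quad m=m(X)=\min\{1,|X|\}.
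\]
A function is \emph{log-homogeneous of degree $k$} in $t$ if it is a finite sum $\sum_{\nu\ge0}|t|^k(\log|t|)^\nu a_\nu(t/|t|)$.

\begin{thm}\label{thm:main}
Let $f=\partial_x^l\partial_y^{l'}\g$ with $|l|,|l'|\le1$; in particular $f$ may be $\g$. There are unique functions $[f]_k(X,t)$, $k\ge0$, smooth for $X\neq0$, $t\ne0$ and log-homogeneous of degree $k$ in $t$, with the following property. For all $K\ge0$, all multiindices $\alpha,\beta$ and all $\epsilon>0$,
\begin{equation}\label{eq:main}
\Big|\partial_X^\alpha\partial_t^\beta\Big(f-\sum_{k<K}[f]_k\Big)\Big|\le Cm^{-|\alpha|-|\beta|}\Big(\frac{|t|}m\Big)^{K-|\beta|-\epsilon}\|\rho\|_{L^1(B(X,3/4))}
\end{equation}
whenever $0<|t|\le 2m/3$. The constant depends only on $N,Z,E,K,\alpha,\beta$ and $\epsilon$.
\end{thm}

The first singular terms are expressed through the \emph{on-top densities}
\begin{equation}\label{eq:ontop}
\rho_2(X)=\sum_{j\ge2}\int|\psi|^2\big|_{x_1=x_j=X},\qquad
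\rho_3(X)=\sum_{2\le j<k}\int|\psi|^2\big|_{x_1=x_j=x_k=X}.
\end{equation}
Each integral is over the remaining variables, if there are any. For $N=2$ we have $\rho_3=0$.

\begin{thm}\label{thm:terms}
There are polynomials $A$ and $B$ in $t$, of degrees at most $10$ and $5$, with coefficients smooth in $X\ne0$, such that
\begin{equation}\label{eq:terms}
\g(x,y)=A(X,t)+|t|^5B(X,t)+\kappa\,\rho_3(X)\,|t|^{10}\log|t|+R(X,t).
\end{equation}
Here $R=\g-\sum_{k\le10}[\g]_k$ is locally of class $C^{10,\theta}$ on $\{|t|<2m/3\}$ for each $\theta<1$, and
\begin{equation}\label{eq:const}
B(X,0)=-\frac{\pi}{720}\,\rho_2(X),\qquad \kappa=\frac{12\pi\,(10\pi-17\sqrt3)}{11!}>0.
\end{equation}
If $\psi$ vanishes on each plane $\{x_1=x_j\}$, $j\ge2$, then $B=B_2+O(|t|^3)$, where
\begin{equation}\label{eq:B2}
B_2(X,t)=\frac{\pi}{100800}\sum_{j\ge2}\int\Big(|t|^2|\nabla_{x_1}\psi|^2+7\,|t\cdot\nabla_{x_1}\psi|^2\Big)\Big|_{x_1=x_j=X}.
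\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The two theorems contain \eqref{eq:H}. Indeed, let $n=5-|l|-|l'|$. By \eqref{eq:terms}, $[f]_k$ is a polynomial in $t$ for $k<n$, and $[f]_n$ is homogeneous. Bound these terms by \eqref{eq:main} at $|t|=m/2$ and use homogeneity. Bound the rest by \eqref{eq:main} with $K=n+1$. This gives $|\partial^nf|\le Cm^{-n}\|\rho\|_{L^1(B(X,3/4))}$. In the region of \eqref{eq:H} we have $m\ge3m_0/4$, $|t|\le2m/3$ and $B(X,3/4)\subset B(x,1)\cap B(y,1)$.

\item If $\rho_2(X)>0$, then $\g$ is not $C^5$ near $(X,X)$, and its sixth derivatives are unbounded there, as anticipated in \cite{H}. If $\rho_3(X)>0$, then near $(X,X)$ the function $\g$ is not of the form $A'+|x-y|^5B'$ with smooth $A',B'$. Both conditions hold at every $X\ne0$ for the ground state of $H$ on $L^2(\R^{3N})$ when $3\le N<Z+1$. That state exists \cite{Zh} and is strictly positive, by the Perron--Frobenius argument and Harnack's inequality. So logarithms cannot be omitted from Theorem \ref{thm:main}.

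\item If $\psi$ is totally antisymmetric, then $\g$ is locally $C^{6,1}$ near the diagonal away from the nucleus, and $|t|^5B_2$ is a cusp of order seven. If $\psi$ is a spin component of an antisymmetric spin-$\frac12$ state, then $\rho_3=0$, because two of any three electrons have equal spin. In that case $\g-|t|^5B$ is $C^{10,\theta}$. Logarithms in $\psi$ itself at three-electron collisions are discussed in \cite{LBG}.

\item Inserting the Fourier transforms of $|t|^5B(X,0)$ and $|t|^5B_2$ formally into Weyl's law reproduces the constants $A$ and $A_{\rm asym}$ of \cite{FS26}.

\item The expansion is asymptotic. We make no claim about its convergence.
\end{enumerate}
\end{rem}

The proof uses a class of solutions of Coulomb-type systems which is stable under magnification of a collision. At any collision such a solution has an expansion whose terms and rescaled remainders belong to the same class. This is Theorem \ref{thm:coll} below, proved in Section \ref{sec:coll}. On the unit sphere of the magnified picture only simpler collisions occur, so the integral defining $\g$ can be treated by induction on the codimension of the collision. This is done in Section \ref{sec:int}. In Section \ref{sec:proof} we sum the local results and identify the terms of low degree. Only collisions of codimension three and six affect the singular terms of degree at most ten. The constant $\kappa$ is computed in the appendix.

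Several ingredients are borrowed. Differentiation along clusters goes back to \cite{FHHS02}, and was developed in \cite{FSo21,HS22,HS23,H}. Section \ref{sec:coll} adapts Kondrat'ev's method for conical points \cite{Ko}. Proposition \ref{prop:push} is in the spirit of Melrose's push-forward theorem \cite{Me}, though our proof is direct. Weighted estimates for $\psi$ at all collisions, without expansions, are in \cite{ACN,AMN}. The Fourier computation in Lemma \ref{lem:conv} is of the kind used in \cite{JN}.

\medskip\noindent\textbf{Notation.}
Let $\cL$ be the set of maps $\ell(\bx)=x_j$ and $\ell(\bx)=x_j-x_k$, $j<k$. For $a\in\R^{3N}$ put $\cL(a)=\{\ell\in\cL:\ell(a)=0\}$, and let $d(a)\in3\Z$ be the codimension of $\bigcap_{\ell\in\cL(a)}\ker\ell$. For $e\in\R^3$ and a cluster $P\subset\{1,\dots,N\}$, the vector $e_P$ has entry $e$ in the slots $j\in P$ and zero elsewhere.

Suppose $a=(X_0,\hat a)$ with $X_0\ne0$, and let
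\[
Y=\{\bx: x_1=0,\ \ell(\bx)=0\text{ for all }\ell\in\cL(a)\}.
\]
Write $\bx=a+w+z$ with $w\in Y$ and $z\in Y^\perp$. Then $z=(x_1-X_0,z')$ with $z'\in\R^{d(a)}$, and $(w,z')$ are orthogonal coordinates for $\hbx-\hat a$. Each $\ell\in\cL(a)$ is a linear function of $z$ alone. A set $U=\{|w|<r_0,\ |z|<r_0\}$ is an \emph{adapted neighbourhood} of $a$ if no $\ell\notin\cL(a)$ vanishes in it. In that case
\begin{equation}\label{eq:drop}
d(b)<d(a)\quad\text{for each } b=(X_0,\hat b)\in U\text{ with }z'\ne0,
\end{equation}
since $\cL(b)\subset\cL(a)$ and $b-a\notin Y$.

\medskip\noindent\textbf{Parameters.}
Functions may depend on a parameter, ranging over an arbitrary set, which we usually do not display. All statements are then uniform in the parameter. For example, $u\in H^1_{loc}(\Omega)$ and $g\in C^\infty(\Omega)$ mean that every seminorm of the space is bounded uniformly, and the length of a finite sum does not depend on the parameter.

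\medskip\noindent\textbf{An expansion at arbitrary collisions.}
Let $\Omega\subset\R^{3N}$ be open. Call a set $\mathcal U\subset H^1_{loc}(\Omega)$ a \emph{Coulomb system} if, for each $u\in\mathcal U$, the distribution $\Delta u$ is a finite sum of terms $g\,Du'$. Here $g\in C^\infty(\Omega)$, $u'\in\mathcal U$, and $D$ is the identity, a first-order partial derivative, or multiplication by $|\ell|^{-1}$ with $\ell\in\cL$. The set $\mathcal U$ may be infinite. The union $\cS(\Omega)$ of all Coulomb systems is itself a Coulomb system. Its elements are called \emph{admissible}. Clearly $\psi\in\cS(\R^{3N})$.

\begin{thm}\label{thm:coll}
Let $U$ be an adapted neighbourhood of $a$ and $u\in\cS(U)$. There are unique $u_k\in\cS(U)$, $k\ge0$, log-homogeneous of degree $k$ in $z$, such that for all $K\ge0$ and $0<\la\le1$,
\begin{equation}\label{eq:coll}
u(w,\la z)=\sum_{k<K}u_k(w,\la z)+\la^{K-1/4}r_K(w,z;\la),
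\end{equation}
where $r_K\in\cS(U)$ with $\la$ as an additional parameter. Moreover, $u_0$ is a smooth function of $w$ alone, and
\[
u_k(w,\la z)=\la^k\sum_{\nu\le k}(\log\la)^\nu u_{k,\nu}(w,z)\quad\text{with }u_{k,\nu}\in\cS(U).
\]
\end{thm}

We say that $u$ has \emph{order $j$} at $a$ if $u_k=0$ for all $k<j$.

Apart from standard elliptic theory and Fourier analysis, we need only the following form of Kato's theorem \cite{Ka}; see \cite{HHS01} and \cite[Section 2.1]{H}.

\begin{prop}\label{prop:kato}
One has $\psi=e^F\phi$, where $F$ is real, bounded and Lipschitz on $\R^{3N}$, and $\phi\in C^1(\R^{3N})$. For almost every $\bx$,
\[
|\psi(\bx)|+|\nabla\psi(\bx)|\le C\|\psi\|_{L^2(B(\bx,1/4))},\qquad C=C(N,Z,E).
\]
\end{prop}

\section{Proof of Theorem \ref{thm:coll}}\label{sec:coll}

\subsection{Admissible functions}

\begin{lem}\label{lem:adm}
\begin{enumerate}
\item $\cS(\Omega)$ is a $C^\infty(\Omega)$-module, and $C^\infty(\Omega)\subset\cS(\Omega)\subset H^2_{loc}(\Omega)$. If $g\in C_c^\infty(\Omega)$ and $u\in\cS(\Omega)$, then $gu\in\cS(\R^{3N})$.
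\item Suppose $\ell(\mathbf e)=0$ for each $\ell\in\cL$ that has a zero in $\Omega$. Then the directional derivative $\partial_{\mathbf e}$ maps $\cS(\Omega)$ into itself.
\end{enumerate}
\end{lem}

\begin{proof}
By Hardy's inequality each operator $D$ maps $H^1_{loc}$ into $L^2_{loc}$, so interior regularity gives $\cS\subset H^2_{loc}$. By the Leibniz rule, the finite sums $\sum g_iu_i$ with $g_i$ smooth and $u_i$ admissible form a Coulomb system. If the $g_i$ have compact support, they form a Coulomb system on $\R^{3N}$. As $1\in\cS$, this proves (1).

By (1) the coefficients $g$ can be absorbed into the functions $u'$, and so can every factor $|\ell|^{-1}$ that is smooth in $\Omega$. Thus $\Delta u=\sum_DDu^D$, with $u^D\in\cS$ and with operators $D$ that commute with $\partial_{\mathbf e}$. Hence $\partial_{\mathbf e}\cS\subset H^1_{loc}$ is a Coulomb system.
\end{proof}

In an adapted neighbourhood $U$, part (2) applies to every $w$-derivative. Therefore each $u\in\cS(U)$ satisfies
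\begin{equation}\label{eq:loc}
\Delta_zu=\sum_DDu^D+u^\circ,\qquad u^D,u^\circ\in\cS(U),
\end{equation}
where $D$ now runs over the derivatives $\partial_{z_i}$ and the factors $|\ell|^{-1}$, $\ell\in\cL(a)$. These operators act in $z$ only and are homogeneous of degree $-1$.

\subsection{Two lemmas on the Laplacian}
Let $\mathcal H$ be a Hilbert space and $n\ge3$. For an $\mathcal H$-valued function of $z\in\R^n$, put $\|f\|_{\la,j}=\|f(\la\,\cdot)\|_{H^j(B(0,1);\mathcal H)}$.

\begin{lem}\label{lem:sphere}
Let $k\ge1$. Let $f$ be log-homogeneous of degree $k-2$, with coefficients in $L^2(S^{n-1};\mathcal H)$ and with logarithmic powers at most $L$. Then $\Delta v=f$ on $\R^n$ for some $v\in H^2_{loc}$ which is log-homogeneous of degree $k$, with logarithmic powers at most $L+1$. The map $f\mapsto v$ can be chosen linear and bounded.
\end{lem}

\begin{proof}
Put $s=\log|z|$ and $v=|z|^k\varphi(s,z/|z|)$. Then
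\[
|z|^{2-k}\Delta v=\big(\partial_s^2+(2k+n-2)\partial_s+k(k+n-2)+\Delta_{S^{n-1}}\big)\varphi.
\]
Off the spherical harmonics of degree $k$, the operator $k(k+n-2)+\Delta_{S^{n-1}}$ has an inverse from $L^2$ to $H^2$. There one solves for the powers of $s$ in descending order. On the harmonics of degree $k$ one solves $\varphi''+(2k+n-2)\varphi'=\text{polynomial}$, which raises the degree in $s$ by one. Since $k\ge1$ and $n\ge3$, we have $v\in H^2_{loc}(\R^n)$, so the equation also holds across the origin.
\end{proof}

\begin{lem}\label{lem:dyadic}
Let $\sigma\in\R\setminus\Z$, and let $u\in H^2(B(0,\la_0);\mathcal H)$ satisfy $\|\Delta u\|_{\la,0}\le C\la^{\sigma-2}$ for $\la\le\la_0$. Then there is a harmonic polynomial $P$ of degree less than $\sigma$, equal to zero if $\sigma<0$, such that $\|u-P\|_{\la,1}\le C'\la^\sigma$ for $\la\le\la_0$.
\end{lem}

\begin{proof}
Let $\la_i=2^{-i}\la_0$, and let $h_i$ be harmonic in $B(0,\la_i)$ with the boundary values of $u$. Then $\|u-h_i\|_{\la_i,0}\le C\la_i^\sigma$, so $g_i=h_{i+1}-h_i$ satisfies $\|g_i\|_{\la_{i+1},0}\le C\la_i^\sigma$. Split a harmonic function as $g=g^-+g^+$, where $g^-$ collects the homogeneous parts of degree less than $\sigma$. Parts of different degrees are orthogonal in every ball centred at $0$. Hence, with $\delta=\operatorname{dist}(\sigma,\Z)$,
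\[
\|g_i^-\|_{\la_j,0}\le C\la_j^\sigma2^{-\delta(i-j)}\quad(i\ge j),\qquad
\|g_i^+\|_{\la_j,0}\le C\la_j^\sigma2^{-\delta(j-i)}\quad(i<j),
\]
and $\|h_0^+\|_{\la_j,0}\le C\la_j^\sigma$. Put $P=h_0^-+\sum_{i\ge0}g_i^-$. Then
\[
h_j-P=h_0^++\sum_{i<j}g_i^+-\sum_{i\ge j}g_i^-,
\]
which gives $\|u-P\|_{\la_j,0}\le C\la_j^\sigma$. The interior estimate for $\Delta$ upgrades this to the $H^1$-norm.
\end{proof}

\subsection{Construction of the expansion}

\begin{proof}[Proof of Theorem \ref{thm:coll}]
Let $n=d(a)+3$. Fix $\la_0<r_0$ and $\mathcal H=L^2(\{|w|<\la_0\})$. We prove the following by induction on $K\in\Z$, for all $u\in\cS(U)$ at once.

\emph{There are $u_k\in H^1_{loc}(\R^n;\mathcal H)$, $0\le k<K$, log-homogeneous of degree $k$ with logarithmic powers at most $k$, such that $R_Ku=u-\sum_{k<K}u_k$ satisfies}
\begin{equation}\label{eq:EK}
\|R_Ku\|_{\la,1}\le C\la^{K-1/4},\qquad\la\le\la_0.
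\end{equation}

The terms are determined by \eqref{eq:EK}, so they do not depend on $K$ or $\la_0$. We set $u_k=0$ for $k<0$.

For $K\le-n/2$ the claim holds because $\|u\|_{\la,1}\le C\la^{-n/2}$. Assume it for $K$, and hence for $K-1$. By \eqref{eq:loc} and Hardy's inequality,
\[
\Big\|\Delta_zu-\sum_{1\le k\le K}f_k\Big\|_{\la,0}\le C\la^{K-5/4},\qquad f_k=\sum_DD(u^D)_{k-1}+(u^\circ)_{k-2}.
\]
Solve $\Delta_zv_k=f_k$ by Lemma \ref{lem:sphere}, and apply Lemma \ref{lem:dyadic} to $u-\sum v_k$ with $\sigma=K+3/4$. This proves the claim for $K+1$. It also shows that $u_0$ is independent of $z$, and that
\begin{equation}\label{eq:rec}
\Delta_zu_k=\sum_DD(u^D)_{k-1}+(u^\circ)_{k-2}.
\end{equation}

The claim also applies to $\partial_w^\alpha u$. Testing against functions of $w$ and using uniqueness, we get $\partial_w^\alpha u_k=(\partial_w^\alpha u)_k$. In particular $u_0$ is smooth.

For $K\in\Z$ put $r_K[u]=\la^{1/4-K}(R_Ku)(w,\la z)$. By \eqref{eq:EK} for $u$ and $\nabla_wu$, this function lies in $H^1_{loc}(U)$ uniformly in $\la\in(0,1]$. By \eqref{eq:loc} and \eqref{eq:rec},
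\[
\Delta\,r_K[u]=\sum_DD\,r_{K-1}[u^D]+r_{K-2}[u^\circ]+r_K[\Delta_wu].
\]
So $\{r_K[u]:K\in\Z,\ u\in\cS(U)\}$ is a Coulomb system. Finally, replace $z$ by $\la z$ in \eqref{eq:rec} and compare powers of $\log\la$. This shows in the same way that the functions $u_{k,\nu}$, which include $u_k=u_{k,0}$, form a Coulomb system.
\end{proof}

\section{Integrals with cutoffs}\label{sec:int}

For $\chi\in C_c^\infty(\R^{3N-3})$ and admissible $u,v$, define
\begin{gather*}
I_\chi[u,v](x,y)=\int\chi(\hbx)\,u(x,\hbx)\overline{v(y,\hbx)}\,d\hbx,\\
J_\chi[u,v](t)=I_\chi[u,v](X_0+t/2,\,X_0-t/2),
\end{gather*}
where $X_0\ne0$ is fixed. The integrals make sense because $H^2(\R^{3N})\subset C_b(\R^3;L^2(\R^{3N-3}))$. For small $t$, the functions $u,v$ need only be admissible near $\{X_0\}\times\supp\chi$. We say that $\chi$ is \emph{supported in $U$} if this set lies in $U$, and we write $d(\chi)$ for the maximum of $d$ on this set.

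A function $J(t)$, smooth for small $t\ne0$, \emph{has an expansion} if there are $[J]_k$, $k\ge0$, log-homogeneous of degree $k$ with smooth coefficients, such that for all $K$ and $\beta$,
\[
\Big|\partial^\beta\Big(J-\sum_{k<K}[J]_k\Big)\Big|\le C|t|^{K-1/2-|\beta|}\quad\text{for small }t\neq0.
\]
Taking one more term improves $1/2$ to any $\epsilon>0$. We write $\cQ_k$ for the homogeneous polynomials of degree $k$, with $\cQ_k=\{0\}$ for $k<0$.

\subsection{Smooth contributions}

\begin{lem}\label{lem:smooth}
\begin{enumerate}
\item $I_\chi[u,v]$ is smooth where $x\ne0$, $y\ne0$ and $x\ne y$.
\item Let $U$ be an adapted neighbourhood of $a$, let $u,v\in\cS(U)$, and let $\chi$ be supported in $U$. Then $I_\chi[u,v]$ is smooth near $(X_0,X_0)$ in each of these cases:
\begin{itemize}
\item no $\ell\in\cL(a)$ involves $x_1$;
\item $u$ or $v$ is smooth;
\item $u$ or $v$ equals $g|\ell|$, where $g$ is smooth and $\ell\in\cL(a)$ does not involve $x_1$.
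\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work near $(x_0,y_0)$. By a partition of unity, assume $\chi$ is supported close to a point $\hat a$. Let $P=\{j\ge2:a_j=x_0\}$ and $S=\{j\ge2:a_j=y_0\}$. Translate the integration variable by $(x-x_0)_P+(y-y_0)_S$. Derivatives in $x$ and $y$ then act on $u$ in the directions $e_{P\cup\{1\}}$ and $e_S$, and on $v$ in the directions $e_P$ and $e_{S\cup\{1\}}$. Lemma \ref{lem:adm}(2) applies to these directions near $(x_0,\hat a)$ and $(y_0,\hat a)$ respectively. Hence both factors are smooth functions of $(x,y)$ with values in $L^2$.

(2) In the first case Lemma \ref{lem:adm}(2) applies to $\nabla_{x_1}$. In the other cases, suppose the condition holds for $u$. Translate by $(y-X_0)_S$, where $S=\{j\ge2:a_j=X_0\}$. This leaves $|\ell|$ unchanged, and $y$-derivatives act on $v$ in the directions $e_{S\cup\{1\}}$.
\end{proof}

\subsection{Existence of the expansion}

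\begin{prop}\label{prop:push}
For admissible $u$ and $v$, the function $J_\chi[u,v]$ has an expansion.
\end{prop}

\begin{proof}
We use induction on $d(\chi)$. The case $d(\chi)=0$ is covered by Lemma \ref{lem:smooth}(2). By a partition of unity, we may assume that $\chi$ is supported very close to a point $a$ with $d=d(a)>0$, and that the result is known for cutoffs with $d(\chi)<d$. Let $U$ be an adapted neighbourhood of $a$. Absorbing $\chi$ into $u$, we may take the cutoff to be $\chi_0(w)\zeta(z')$, where $\zeta=1$ near $0$ and $\zeta=0$ for $|z'|\ge r_0/2$.

Let $u^\la(w,z)=u(w,\la z)$ and $\zeta_1=-z'\cdot\nabla\zeta$. For $0<|t|\le r_0$ put
\[
G(t;\la)=J_{\chi_0\zeta}[u^\la,v^\la](t),\qquad F(t;\la)=J_{\chi_0\zeta_1}[u^\la,v^\la](t).
\]
The integral of $u\bar v$ with cutoff $\chi_0(w)\zeta(z'/\la)$ equals $\la^dG(t/\la;\la)$. Its derivative in $\la$ equals $\la^{d-1}F(t/\la;\la)$. Hence, for $0<\tau\le1$ and $r_0/2<|\omega|<r_0$,
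\begin{equation}\label{eq:mellin}
J_\chi[u,v](\tau\omega)=\tau^dG(\omega;\tau)+\int_\tau^1\la^dF\Big(\frac\tau\la\,\omega;\la\Big)\frac{d\la}\la.
\end{equation}
We regard both sides as functions of $\tau$ with values in the smooth functions of $\omega$. It suffices to expand them in terms $\tau^k\log^\nu\tau$, up to $O(\tau^{K-1/2})$, for every $K$. Indeed, by uniqueness, the sum of the terms with a given $k$ then depends only on $\tau\omega$.

By Theorem \ref{thm:coll},
\begin{equation}\label{eq:F}
F(t;\la)=\sum_{k<K}\sum_{\nu\le k}\la^k(\log\la)^\nu F_{k\nu}(t)+\la^{K-1/4}F_K(t;\la),
\end{equation}
where $F_{k\nu}$ and $F_K$ are finite sums of integrals $J_{\chi_0\zeta_1}$ of admissible functions. The function $G$ has a similar decomposition. By Lemma \ref{lem:smooth}(1), this gives the required expansion of $\tau^dG(\omega;\tau)$.

The function $\zeta_1$ vanishes near $z'=0$. By \eqref{eq:drop} and the induction hypothesis, $F_{k\nu}$ and $F_K$ therefore have expansions, the latter uniformly in $\la$. By Lemma \ref{lem:smooth}(1), the remainder bounds are valid for all $0<|t|\le r_0$.

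Consider the contribution of $F_{k\nu}$ to \eqref{eq:mellin}. Write $F_{k\nu}(s\omega)$ as a finite sum of terms $s^i(\log s)^{\nu'}f(\omega)$ plus an error $e(s)=O(s^{d+K-1/2})$. Each of these terms can be integrated explicitly. The result is a combination of $\tau^i$ and $\tau^{d+k}$ times powers of $\log\tau$. The error contributes
\[
\tau^{d+k}\int_\tau^1s^{-d-k}\big(\log(\tau/s)\big)^\nu e(s)\,\frac{ds}s.
\]
Extending this integral to $(0,1)$ changes the expression by $O(\tau^{d+K-1/2})$, and leaves $\tau^{d+k}$ times a polynomial in $\log\tau$.

Finally, write $F_K(s\omega;\la)$ as a finite sum of terms $s^i(\log s)^\nu f(\omega;\la)$ with $i<K$, plus $O(s^{K-1/2})$. The coefficients $f$ are bounded in $\la$, and they are measurable because they are pointwise limits of continuous functions. The error contributes $O(\tau^{K-1/2})$ to \eqref{eq:mellin}. Each term contributes
\[
\tau^i\int_\tau^1\la^{d+K-1/4-i}\big(\log(\tau/\la)\big)^\nu f(\omega;\la)\,\frac{d\la}\la.
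\]
Extending to $(0,1)$ changes this by $O(\tau^{d+K-1/4})$, and leaves $\tau^i$ times a polynomial in $\log\tau$. All the estimates are uniform in any further parameters.
\end{proof}

\begin{cor}\label{cor:X}
Let $u,v\in\cS(\R^{3N})$, and regard $I=I_\chi[u,v]$ as a function of $(X,t)$. Each $\partial_X^\alpha I$ has an expansion in $t$, uniformly for $X$ in compact subsets of $\R^3\setminus\{0\}$. The terms $[I]_k$ are smooth in $X$, and $\partial_X^\alpha[I]_k=[\partial_X^\alpha I]_k$.
\end{cor}

\begin{proof}
We may assume that $X$ is near $X_0$ and that $\chi$ is supported near $\hat a$. Let $P=\{j\ge1:a_j=X_0\}$, and let $u^X$ and $v^X$ be $\chi u$ and $v$ evaluated at $\bx+(X-X_0)_P$. This translation preserves every $\ell\in\cL(a)$. By Lemma \ref{lem:adm}(2), the functions $u^X$, $v^X$ and all their $X$-derivatives are admissible near $a$, with $X$ as a parameter. Also $I(X,t)=J_{\chi'}[u^X,v^X](t)$ for a fixed cutoff $\chi'$. The Leibniz rule and Proposition \ref{prop:push} give the first assertion. For the second, integrate the expansion of $\nabla_X\partial_X^\alpha I$ along segments and use uniqueness of the terms.
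\end{proof}

\subsection{Removing a collision}

\begin{lem}\label{lem:remove}
Let $U$ be an adapted neighbourhood of $a$, with $d=d(a)>0$. Let $u,v\in\cS(U)$, let $\chi$ be supported in $U$, and put $\chi_\la=\chi\cdot(1-\zeta(z'/\la))$ with $\zeta$ as above. Then $d(\chi_\la)<d$. If $u$ and $v$ have orders $j$ and $k$, then
\[
\big[J_{\chi_\la}[u,v]\big]_i\to\big[J_\chi[u,v]\big]_i\quad\text{as }\la\to0,\qquad i<d+j+k,
\]
locally uniformly in $t\ne0$. For arbitrary $u$ and $v$ the same limit holds modulo $\cQ_i$ when $i\le d+1$.
\end{lem}

\begin{proof}
The first statement is \eqref{eq:drop}. Let $\chi_0(w)$ be a cutoff equal to one on $\supp\chi$. Scaling $z'$ gives
\[
(J_\chi-J_{\chi_\la})[u,v](t)=\la^{d+j+k-1/2}J_{\chi_0\zeta}\big[\chi(w,\la z')r_j[u],\ r_k[v]\big](t/\la).
\]
The two functions in brackets are admissible uniformly in $\la$. By Proposition \ref{prop:push}, the term of degree $i$ on the right is $O(\la^{d+j+k-1/2-i}|\log\la|^L)$ for some $L$. This proves the limit. For the last statement, replace $u,v$ by $u-u_0$, $v-v_0$, which have order one. By Lemma \ref{lem:smooth}(2), this changes each integral by a smooth function.
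\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:terms}}\label{sec:proof}

Put $\cT_i=\cQ_i+|t|^5\cQ_{i-5}$. This space is finite-dimensional, hence closed under locally uniform limits. Let $\rho_2^\chi$, $\rho_3^\chi$ and $B_2^\chi$ be defined by \eqref{eq:ontop} and \eqref{eq:B2} at $X=X_0$, with the factor $\chi(\hbx)$ inserted in the integrals.

\begin{prop}\label{prop:low}
Let $\chi\in C_c^\infty(\R^{3N-3})$ and $J=J_\chi[\psi,\psi]$.
\begin{enumerate}
\item[(a)] $[J]_i\in\cT_i$ for $i\le9$, and $[J]_{10}-\kappa\rho_3^\chi|t|^{10}\log|t|\in\cT_{10}$.
\item[(b)] $[J]_5+\frac\pi{720}\rho_2^\chi|t|^5\in\cQ_5$.
\item[(c)] If $\psi$ vanishes on each plane $\{x_1=x_j\}$, then $[J]_i\in\cQ_i$ for $i\le6$, and $[J]_7-|t|^5B_2^\chi\in\cQ_7$.
\end{enumerate}
\end{prop}

We deduce the two theorems first, and prove the proposition afterwards.

\subsection{Summation over cells}

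\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:terms}]
Fix $X_*\ne0$ and $m=m(X_*)$, and put $X'=X_*/m$, so that $|X'|\ge1$. Let $b_1\in\Z^3$ be a lattice point nearest to $X'$. For $b=(b_1,\hat b)$ with $\hat b\in\Z^{3N-3}$, let
\[
Q_b=B(X',1/2)\times\big(\hat b+(-1,1)^{3N-3}\big),\qquad \mu_b=\big\||\psi|+|\nabla\psi|\big\|_{L^\infty(mQ_b)}.
\]
The $\frac14$-neighbourhoods of the sets $mQ_b$ lie in $B(X_*,3/4)\times\R^{3N-3}$, and each point belongs to at most $Cm^{3-3N}$ of them. By Proposition \ref{prop:kato},
\begin{equation}\label{eq:sum}
m^{3N-3}\sum_b\mu_b^2\le C\|\rho\|_{L^1(B(X_*,3/4))}.
\end{equation}
Cells with $\mu_b=0$ can be discarded. On the others write
\[
\psi(m\bx)=\mu_b\big(c_b+m\,u_b(\bx)\big),
\]
where $\mu_bc_b$ is the value at the centre of $Q_b$. Then $|c_b|\le1$, the functions $u_b$ are uniformly bounded in $W^{1,\infty}(Q_b)$, and
\begin{equation}\label{eq:ub}
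\Delta u_b=(V-mE)(c_b+mu_b).
\end{equation}

Choose $\chi\in C_c^\infty((-1,1)^{3N-3})$ whose translates $\chi_b=\chi(\cdot-\hat b)$ sum to one. For $x,y\in B(X',2/5)$,
\begin{multline}\label{eq:cells}
\g(mx,my)=m^{3N-3}\sum_b\mu_b^2\Big(|c_b|^2I_{\chi_b}[1,1]+m\bar c_bI_{\chi_b}[u_b,1]\\
+mc_bI_{\chi_b}[1,u_b]+m^2I_{\chi_b}[u_b,u_b]\Big)(x,y).
\end{multline}
The first integral is constant. The second depends only on $x$, and the third only on $y$.

We now reduce to finitely many cells. Call $b,b'\in\Z^{3N}$ equivalent if, for each $\ell\in\cL$, either $\ell(b)=\ell(b')$ or both have length greater than $10$. There are finitely many classes, and we fix a representative $b^0$ of each. Translate $Q_b$ by $b^0-b$. Since $|\ell(\bx)-\ell(b)|\le4$ on $Q_b$, each singular factor $|\ell|^{-1}$ in \eqref{eq:ub} is either unchanged or uniformly smooth on the translated cell. The point $X'$ is moved into a fixed compact subset of $\{|X|\ge1\}$.

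Multiply $u_b$ by a standard cutoff which is supported in $Q_b$ and equals one on $B(X',2/5)\times\supp\chi_b$. By \eqref{eq:ub} and the Leibniz rule, the translated product is admissible on $\R^{3N}$, with $(\psi,X_*,b)$ as the parameter.

Corollary \ref{cor:X} and Lemma \ref{lem:smooth} now show that the integrals in \eqref{eq:cells}, together with their $X$-derivatives, have uniform expansions for $|X-X'|\le1/20$ and $0<|t|\le2/3$. By \eqref{eq:sum} these expansions can be summed. Apply $m^{-|l|-|l'|}\partial_x^l\partial_y^{l'}$ to \eqref{eq:cells}. Every integral that survives is accompanied by a non-negative power of $m$. Undoing the scaling, we obtain \eqref{eq:main} at $X=X_*$, except that terms of degrees $-2$ and $-1$ might be present when $l$ or $l'$ is non-zero.

The same summation shows that $[\g]_i(X_*,\cdot)$ is the sum over $b$ of the terms of degree $i$ of $J_{\chi_b(\cdot/m)}[\psi,\psi]$, taken at $X_0=X_*$. The corresponding sums for $\rho_2$, $\rho_3$ and $B_2$ converge absolutely, by the covering argument used for \eqref{eq:sum}. So Proposition \ref{prop:low} holds with $J$ replaced by $\g$ and $\chi$ by $1$. In particular $[\g]_i$ is a polynomial for $i\le4$, so no terms of negative degree occur. This proves Theorem \ref{thm:main}.

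It also proves \eqref{eq:terms}--\eqref{eq:B2}. The coefficients of $A$ and $B$, and $\rho_3$, are smooth in $X$ because they are fixed linear functionals of the terms $[\g]_i$. Finally, \eqref{eq:main} with $K=11$ shows that, locally, the derivatives of $R$ of order at most ten are $O(|t|^{1-\epsilon})$, and those of order eleven are $O(|t|^{-\epsilon})$. Hence $R\in C^{10,1-\epsilon}$.
\end{proof}

\subsection{Collisions of one pair}
We write $J\approx J'$ if $[J-J']_i\in\cT_i$ for every $i$. We use the Fourier transform $\hat f(p)=\int e^{-ip\cdot s}f(s)\,ds$ on $\R^3$. Away from $p=0$, the transform of $|s|^n$ is
\begin{equation}\label{eq:ft}
c_n|p|^{-n-3},\qquad c_n=-4\pi\,\Gamma(n+2)\sin(\pi n/2);
\end{equation}
see \cite{GS}. Multiplying $|s|^n$, or $s^\alpha|s|^n$, by a smooth cutoff equal to one near $0$ changes its transform at infinity only by a rapidly decreasing function.

\begin{lem}\label{lem:conv}
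Let $n,n'\ge-1$ be odd integers and $g\in C_c^\infty(\R^9)$. Then
\[
\int_{\R^3}|x-\xi|^n|y-\xi|^{n'}g(x,y,\xi)\,d\xi=A(x,y)+|x-y|^{n+n'+3}B(x,y),
\]
where $A$ and $B$ are smooth, and $B(x,x)=c_nc_{n'}c_{n+n'+3}^{-1}\,g(x,x,x)$. The constant is $-\pi/45$ for $n=n'=1$, and $-\pi/1575$ for $n=n'=3$.
\end{lem}

\begin{proof}
Let $\zeta$ be a cutoff equal to one near $0$. By Taylor's formula,
\[
g=\zeta(x-\xi)\sum_{|\alpha|<M}g_\alpha(x,y)(x-\xi)^\alpha+g_M,\qquad |x-\xi|^ng_M\in C^{M-2}.
\]
The substitution $\xi\to\xi+y$ shows that $g_M$ contributes a function of class $C^{M-2}$. The term with index $\alpha$ contributes $g_\alpha$ times the convolution of $\zeta s^\alpha|s|^n$ with $\zeta|s|^{n'}$, modulo a smooth function. Up to rapid decay, the transform of this convolution is $P(p)|p|^{-n-n'-6-2|\alpha|}$ with $P\in\cQ_{|\alpha|}$. Modulo a smooth function, the convolution is therefore a multiple of
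\[
P(\partial)|t|^{n+n'+3+2|\alpha|}\in|t|^{n+n'+3}\cQ_{|\alpha|}.
\]
Borel's lemma gives a smooth $B$ with the resulting Taylor series at $t=0$. The difference $A$ is then of class $C^M$ for every $M$. The term $\alpha=0$ gives $B(x,x)$.
\end{proof}

\begin{lem}\label{lem:poly}
Let $\ell\in\cL(a)$, and let $P$ be a homogeneous polynomial in $z$. Then $\Delta_z(|\ell|Q)=P/|\ell|$ for some homogeneous polynomial $Q$ of the same degree.
\end{lem}

\begin{proof}
Choose orthogonal coordinates $z=(s,\eta)$ in which $|\ell|$ is a multiple of $|s|$, $s\in\R^3$. Let $Q=|s|^{2i}h(s)Q'(\eta)$, where $h$ is harmonic and homogeneous of degree $k$. Then
\[
|s|\Delta_z(|s|Q)=(2i+1)(2i+2k+2)Q+|s|^2\Delta_\eta Q.
\]
Such $Q$ span all polynomials. The map $Q\mapsto|s|\Delta_z(|s|Q)$ is thus triangular with respect to the degree in $\eta$, with non-zero diagonal.
\end{proof}

\begin{lem}\label{lem:two}
Let $u$ and $v$ be admissible.
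\begin{enumerate}
\item If $d(\chi)\le3$, then $J_\chi[u,v]\approx0$.
\item Let $\chi$ be supported in an adapted neighbourhood of $a$, and let $u,v$ have orders $j,k$ at $a$. For $i<d(a)+j+k$, the term $[J_\chi[u,v]]_i$ lies in $\cQ_i$ if $d(a)=3$, and in $\cT_i$ if $d(a)=6$.
\end{enumerate}
\end{lem}

\begin{proof}
For $d(a)=3$, part (2) follows from Lemma \ref{lem:remove}, since $J_{\chi_\la}$ is smooth. For $d(a)=6$ it follows in the same way from part (1).

To prove (1), localise near a point $a$. By Lemma \ref{lem:smooth}(2), we may assume that $\cL(a)$ consists of the single map $s=x_1-x_j$. We claim that $u_k=P+|s|Q$, where $P$ and $Q$ are polynomials in $z$ with coefficients smooth in $w$. This holds for $k=0$. If it holds below $k$ for all admissible functions, then the right side of \eqref{eq:rec} is $P'+Q'/|s|$ with polynomials $P',Q'$. Subtract a particular solution, using Lemma \ref{lem:poly}. What remains is harmonic in $z$ and log-homogeneous, hence a polynomial. Its coefficients are smooth because all $w$-derivatives of $u_k$ lie in $H^1_{loc}$. This proves the claim.

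Lemmas \ref{lem:smooth}(2) and \ref{lem:conv} now give $J_\chi[u_k,v_{k'}]\approx0$ for all $k,k'$. By part (2) with $d(a)=3$, remainders of sufficiently high order change a given term only by a polynomial.
\end{proof}

\subsection{Collisions of codimension six}
Suppose that $d(a)=6$, and that some $\ell\in\cL(a)$ involves $x_1$. There are two possibilities.
\begin{itemize}
\item \emph{A triple:} $a_1=a_j=a_k$, and there is no other collision.
\item \emph{Two pairs:} $\cL(a)=\{x_1-x_j,\ \ell'\}$, where $\ell'$ involves neither $x_1$ nor $x_j$.
\end{itemize}
In both cases $z=(x_1-X_0,\,x_j-X_0,\,\eta)$ with $\eta\in\R^3$. Here $\eta=x_k-X_0$ for a triple, and $\eta$ is a multiple of $\ell'$ for two pairs.

Let $\cM_1$ be the set of finite sums of terms $g|\ell|^e$. Let $\cM_2$ be the set of $v\in\cS(U)$ for which $\Delta_zv$ is a finite sum of terms $g|\ell|^e|\tilde\ell|^{-\tilde e}$. In both definitions $g\in C^\infty(U)$, $\ell,\tilde\ell\in\cL(a)$ and $e,\tilde e\in\{0,1\}$. Note that $\cM_1\subset\cM_2$.

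\begin{lem}\label{lem:M}
If $u\in\cM_1$, $v\in\cM_2$ and $\chi$ is supported in $U$, then $J_\chi[u,v]\approx0$ and $J_\chi[v,u]\approx0$.
\end{lem}

\begin{proof}
The second relation follows from the first by conjugation and $t\to-t$. By Lemma \ref{lem:smooth}(2), we may take $u=g|s|$ with $s=x_1-x_j$, exchanging $j$ and $k$ if necessary. By Taylor's formula in $z$, the function $\chi g$ is a finite sum of products $g_1(x_1,x_j)\overline{h(\eta,w)}$, plus a function of arbitrarily high order. Here $h\in C_c^\infty$, and $g_1$ is a polynomial times a cutoff in $x_j$. By Lemma \ref{lem:two}(2), it suffices to treat one such product.

Put $v^h(x_1,x_j)=\int vh\,d\eta\,dw$. Then
\[
(\Delta_{x_1}+\Delta_{x_j})v^h=(\Delta_zv)^h-v^{\Delta_\eta h}.
\]
We claim that $(\Delta_zv)^h\in C^\infty+|s|^{-1}C^\infty$. The factors $|s|^{\pm1}$ can be taken out of the integral. For two pairs, the remaining singular factors depend on $\eta$ only, and the integral is smooth. For a triple, a single factor $|x_1-x_k|^{\pm1}$ or $|x_j-x_k|^{\pm1}$ also gives a smooth integral. When both occur, Lemma \ref{lem:conv} gives an element of $C^\infty+|s|^3C^\infty$. This proves the claim.

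Consequently the constant $1$ and the functions $v^h$, with $h$ varying, form a Coulomb system in the two variables $(x_1,x_j)$ near $(X_0,X_0)$. The integral under consideration is
\[
\int g_1(x,x_j)\,|x-x_j|\,\overline{v^h(y,x_j)}\,dx_j.
\]
It is $\approx0$ by Lemma \ref{lem:two}(1) with $N=2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}
We use induction on $d(\chi)$. All the assertions are linear in $\chi$, so we may assume that $\chi$ is supported in a small adapted neighbourhood $U$ of a point $a$. If no $\ell\in\cL(a)$ involves $x_1$, then $J$ is smooth and $\rho_2^\chi$, $\rho_3^\chi$, $B_2^\chi$ vanish. We exclude this case from now on.

Let $V_a$ be the sum of the terms of $V$ which are singular at $a$, and let $c(w)=\psi_0(w)=\psi(a+w)$. Equation \eqref{eq:rec} reads
\begin{equation}\label{eq:recpsi}
\Delta_z\psi_n=V_a\psi_{n-1}+(\psi^\circ)_{n-2},\qquad\psi^\circ=(V-V_a-E-\Delta_w)\psi.
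\end{equation}

\emph{Step 1: $d(a)=3$.} Here $V_a=1/|s|$ with $s=x_1-x_j$. Since $\rho_3^\chi=0$, part (a) is Lemma \ref{lem:two}(1). By \eqref{eq:recpsi}, $\psi_1-c|s|/4$ is linear in $z$. By Lemmas \ref{lem:smooth}(2) and \ref{lem:two}(2), $[J]_5$ agrees modulo $\cQ_5$ with the term of degree five of $\frac1{16}J_\chi[c|s|,c|s|]$. Lemma \ref{lem:conv} gives (b), since $16\cdot45=720$.

For (c), Proposition \ref{prop:kato} shows that $\psi$ is differentiable at the points of $\{s=0\}$, with gradient $e^F\nabla\phi$. Hence $c=0$ and $\psi_1=\mathbf a(w)\cdot s$, where $\mathbf a(w)=\nabla_{x_1}\psi(a+w)$. By \eqref{eq:recpsi}, modulo a polynomial in $z$,
\[
\psi_2=\tfrac18|s|\,\mathbf a\cdot s=\tfrac1{24}\,\mathbf a\cdot\nabla_s|s|^3.
\]
Since $\psi_1$ is smooth, Lemma \ref{lem:two}(2) gives $[J]_i\in\cQ_i$ for $i\le6$. It also reduces $[J]_7$, modulo $\cQ_7$, to the corresponding term of $J_\chi[\psi_2,\psi_2]$. By Lemma \ref{lem:conv} with $n=n'=3$, that term is
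\[
\frac{\pi}{576\cdot1575}\int\chi(w,0)\,(\mathbf a\cdot\nabla_t)(\bar{\mathbf a}\cdot\nabla_t)|t|^9\,dw=|t|^5B_2^\chi
\]
modulo $\cQ_7$.

\emph{Step 2: removal of higher collisions.} Let $d(a)\ge6$, and apply the induction hypothesis to the cutoffs $\chi_\la$ of Lemma \ref{lem:remove}. The set $\{z'=0\}$ has measure zero in each plane $\{x_j=X_0\}$. So $\rho_2^{\chi_\la}\to\rho_2^\chi$ and $B_2^{\chi_\la}\to B_2^\chi$ by dominated convergence. Since $7\le d(a)+1$, Lemma \ref{lem:remove} gives (b) and (c). If $d(a)\ge9$, then likewise $\rho_3^{\chi_\la}\to\rho_3^\chi$ and $10\le d(a)+1$, which gives (a).

\emph{Step 3: part (a) for $d(a)=6$.} We compare $\psi_n$ with model functions $\Phi_1,\Phi_2,\Phi_3\in\cS(U)$. These depend on $z$ only and satisfy
\begin{equation}\label{eq:model}
\begin{gathered}
\Phi_1\in\cM_1\ \text{is homogeneous of degree one},\qquad\Delta\Phi_1=V_a,\\
\Delta\Phi_n-V_a\Phi_{n-1}\in C^\infty,\qquad n=2,3.
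\end{gathered}
\end{equation}
For a triple we take the functions of Lemma \ref{lem:kappa}, with $U$ small enough. For two pairs, $V_a=1/|s|+q/|\eta|$ for a constant $q$. We then take $\Phi_n=\sum_{i\le n}\alpha_i\beta_{n-i}|s|^i|\eta|^{n-i}$, where
\[
\alpha_0=\beta_0=1,\qquad2i(i+1)\alpha_i=\alpha_{i-1},\qquad i(i+1)\beta_i=q\beta_{i-1}.
\]
With this choice $\Delta\Phi_n=V_a\Phi_{n-1}$ exactly.

By \eqref{eq:rec} and Lemma \ref{lem:poly}, the degree-one term of any admissible function lies in $\cM_1$. By \eqref{eq:recpsi}, $\psi_1-c\Phi_1$ is linear in $z$. Hence $\Delta_z(\psi_2-c\Phi_2)$ is $V_a$ times a linear function of $z$, plus a smooth function. Lemma \ref{lem:poly} and elliptic regularity in $z$, applied to all $w$-derivatives, show that $\psi_2-c\Phi_2\in\cM_1$. Using \eqref{eq:recpsi} once more, we arrive at
\begin{equation}\label{eq:compare}
\psi_1-c\Phi_1\in C^\infty,\qquad\psi_2-c\Phi_2\in\cM_1,\qquad\psi_3-c\Phi_3\in\cM_2.
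\end{equation}
We also have $\psi_1\in\cM_1$ and $\psi_2,c\Phi_2\in\cM_2$.

Now work modulo $\cT_i$, in degrees $i\le10$. By Lemmas \ref{lem:smooth}(2) and \ref{lem:two}(2), we may replace $J$ by the sum of $J_\chi[\psi_n,\psi_{n'}]$ over $n,n'\ge1$ with $n+n'\le4$. The terms with $n+n'\le3$ are $\approx0$ by Lemma \ref{lem:M}. By Lemma \ref{lem:two}(2), those with $n+n'=4$ contribute only in degree ten.

In these last terms we may replace $\chi$ by $\chi(w,0)\zeta(z')$, where $\zeta$ is a product of cutoffs in $x_j$ and $\eta$, equal to one near $0$. This is allowed because the difference of the two cutoffs, multiplied by $\psi_n$, has order $n+1$. By \eqref{eq:compare} and Lemmas \ref{lem:smooth}(2) and \ref{lem:M}, we may then replace $\psi_n$ by $c\Phi_n$. Thus $[J]_i\in\cT_i$ for $i\le9$, and modulo $\cT_{10}$,
\begin{equation}\label{eq:reduce}
[J]_{10}=\int\chi(w,0)|c(w)|^2\,dw\ \cdot\ \Big[\sum_{n=1}^3\int\zeta(z')\,\Phi_n(t/2,z')\,\Phi_{4-n}(-t/2,z')\,dz'\Big]_{10}.
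\end{equation}

For two pairs, the $\eta$-integrals factor out. What remains is a combination of integrals of $|x-x_j|^i|y-x_j|^{i'}$ against a cutoff in $x_j$. These are $\approx0$ by Lemma \ref{lem:two}(1) with $N=2$. In this case $\rho_3^\chi=0$, so (a) holds. For a triple, the first factor in \eqref{eq:reduce} is $\rho_3^\chi$. By Lemma \ref{lem:kappa}, the second is $\kappa|t|^{10}\log|t|$ modulo $\cT_{10}$. This completes the proof. \qed

\appendix

\section{The three-electron constant}

In this appendix $N=3$ and $V_a=\sum_{i<j}|x_i-x_j|^{-1}$.

\begin{lem}\label{lem:kappa}
There are real admissible functions $\Phi_1,\Phi_2,\Phi_3$ on $\R^9$, invariant under common translations of $x_1,x_2,x_3$, which satisfy \eqref{eq:model} near $\{x_1=x_2=x_3\}$ and have the following property. If $\chi=1$ near $(X_0,X_0)$ and $\chi$ has small support, then
\[
\Big[\sum_{n=1}^3J_\chi[\Phi_n,\Phi_{4-n}]\Big]_{10}-\kappa|t|^{10}\log|t|\in\cT_{10}.
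\]
\end{lem}

\begin{proof}
\emph{Step 1: the model.} Let $\zeta\in C_c^\infty(\R^3)$ be real, radial and equal to one near $0$. Put $v(s)=\zeta(s)/|s|$ and $f(s)=\zeta(s)|s|/4$. Their Fourier transforms are smooth and radial. Up to rapid decay at infinity, they equal $4\pi|p|^{-2}$ and $-2\pi|p|^{-4}$.

We identify translation-invariant functions with functions on $\R^6$, and write
\[
\Phi=(2\pi)^{-6}\int e^{i\sum p_jx_j}\,\hat\Phi(p_1,p_2,p_3)\,dp_1\,dp_2,\qquad p_1+p_2+p_3=0.
\]
The symbol of $-\Delta$ is $\sigma=\sum|p_j|^2$. Let $G$ be convolution on $\R^6$ with the fundamental solution of $\Delta$, multiplied by a radial cutoff equal to one near $0$. Then $\Delta G-1$ is smoothing. The symbol $\hat G(\sigma)$ is smooth in the momenta and equals $-1/\sigma$ up to rapid decay. With $\ell$ and $\tilde\ell$ running over the three differences $x_i-x_j$, define
\[
\Phi_1=\sum_\ell f(\ell),\qquad
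\Phi_2=G\sum_{\ell\ne\tilde\ell}v(\ell)f(\tilde\ell),\qquad
\Phi_3=G\sum_\ell v(\ell)\Phi_2.
\]
These functions are real, symmetric and admissible. They satisfy \eqref{eq:model} near the triple collision, because $v(\ell)f(\ell)=1/4$ there. Also $\Phi_2$ and $\Phi_3$ have compact support in $\R^6$, and
\[
\hat\Phi_2=\hat G(\sigma)\sum_{i\ne j}\hat v(p_i)\hat f(p_j).
\]

By translation invariance we may take $|X_0|$ so large that the nucleus plays no role. By Lemma \ref{lem:two}(1), we may then replace $\chi$ by $1$. Call the resulting sum of integrals $I(t)$. The term $f(x_2-x_3)$ of $\Phi_1$ contributes a constant to $I$. By Plancherel's theorem, the rest of $I$ has the Fourier transform
\begin{multline}\label{eq:np}
n(p)=\int\hat\Phi_2(p,q,-p-q)^2\dq\\
+4\hat f(p)\hat G(2|p|^2)\Big(2\int\hat v(q)\hat\Phi_2(p,q,-p-q)\dq+\widehat{v\varphi}(p)\Big),
\end{multline}
where $\varphi(x_1-x_2)=\int\Phi_2\,dx_3$. The second line of \eqref{eq:np} is $4\hat f(p)\hat\Phi_3(p,-p,0)$.

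\emph{Step 2: large $p$.} Call a function of $p$ an \emph{even series} if it has an asymptotic expansion at infinity in the powers $|p|^{-2k}$. The function $\hat\varphi(p)=\hat\Phi_2(p,-p,0)$ is an even series with finitely many terms. So $\varphi$ is a smooth radial function plus odd powers of $|s|$. It follows that $\widehat{v\varphi}$ is an even series.

Let $\mathcal K(p,q)$ be the total integrand in \eqref{eq:np}. Let $\mathcal K_0$ be obtained from it by replacing $\hat v$, $\hat f$ and $\hat G$ by their homogeneous asymptotic forms. Then $\mathcal K_0$ is homogeneous of degree $-16$. Its singularities at $q=0$ and $q=-p$ are even powers of $|q|$ and $|p+q|$ times smooth functions. We interpret these powers as the homogeneous distributions given by analytic continuation, which have no poles at even exponents in $\R^3$. We write $\fp\int$ for the resulting integral.

We claim that $\int\mathcal K\,dq-\fp\int\mathcal K_0\,dq$ is an even series. Split the integrals using $\theta(q/|p|)$, $\theta((p+q)/|p|)$ and the complementary function. Here $\theta$ is radial, equal to one near $0$, and supported in $B(0,1/3)$. The complementary part of the difference decreases rapidly.

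In the first part, up to rapid decay, $\mathcal K$ is a finite sum of terms $h(q)R(p,q)$. Here $h$ is a product of factors $\hat v$ and $\hat f$, and $R$ is smooth, rotation invariant and homogeneous of even degree. In $\mathcal K_0$ the function $h$ is replaced by a multiple $h_0$ of an even power of $|q|$. The radial distribution $h-h_0$ is the sum of a compactly supported distribution and a rapidly decreasing function. Its odd moments vanish. Taylor expansion of $R$ at $q=0$ therefore gives an even series. The part near $q=-p$ is treated in the same way. This proves the claim.

For $|p|=1$ put $b=|q|^2$ and $c=|p+q|^2$, so that $\sigma=1+b+c$. The homogeneous form of $\hat\Phi_2$ is $8\pi^2T$, where
\[
T=\frac1\sigma\sum_{i\ne j}|p_i|^{-2}|p_j|^{-4}=\frac1{bc}\Big(1+S-\frac3\sigma\Big),\qquad S=\frac1b+\frac1c.
\]
Using the symmetry between $b$ and $c$, we conclude that
\begin{equation}\label{eq:13}
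n(p)=\text{even series}+64\pi^4\Lambda\,|p|^{-13},\qquad\Lambda=\fp\int(T^2+2ST)\dq.
\end{equation}

\emph{Step 3: evaluation of $\Lambda$.} Since $bc\,S=\sigma-1$,
\[
T^2+2ST=\frac{(1+S)^2-6}{(bc)^2}+\frac{2S(1+S)}{bc}-\frac6{(bc)^3}+\frac6{\sigma(bc)^3}+\frac9{\sigma^2(bc)^2}.
\]
The Riesz composition formula, continued analytically in $\alpha$ and $\beta$, gives
\[
E_{\alpha\beta}:=\fp\int b^{-\alpha}c^{-\beta}\dq
=\frac{\Gamma(\frac32-\alpha)\Gamma(\frac32-\beta)\Gamma(\alpha+\beta-\frac32)}{(4\pi)^{3/2}\,\Gamma(\alpha)\Gamma(\beta)\Gamma(3-\alpha-\beta)}.
\]
So $E_{11}=1/8$, and $E_{\alpha\beta}=0$ for positive integers with $\alpha+\beta\ge3$. The first three terms above therefore integrate to zero. For $\mu>0$ put
\[
F_{\alpha\beta}(\mu)=\fp\int\frac{b^{-\alpha}c^{-\beta}}{\mu+b+c}\dq.
\]
Then $\Lambda=6F_{33}(1)-9F_{22}'(1)$. We have $F_{\alpha\beta}=F_{\beta\alpha}$, and for $\alpha,\beta\ge1$,
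\begin{equation}\label{eq:recF}
\mu F_{\alpha\beta}=E_{\alpha\beta}-F_{\alpha-1,\beta}-F_{\alpha,\beta-1}.
\end{equation}

It remains to find $F_{\alpha0}$. We have $\mu+b+c=2(|q+p/2|^2+M^2)$ with $M=\frac12\sqrt{2\mu+1}$. For $\alpha=1,2,3$, the inverse transform of $|q|^{-2\alpha}$ is $e_\alpha r^{2\alpha-3}$, where $e_1=1/(4\pi)$, $e_2=-1/(8\pi)$ and $e_3=1/(96\pi)$. Parseval's formula gives
\[
F_{\alpha0}=e_\alpha\int_0^\infty r^{2\alpha-3}e^{-Mr}\sin(r/2)\,dr.
\]
At $\mu=1$ we have $M-i/2=e^{-i\pi/6}$ and $dM/d\mu=1/(2\sqrt3)$. Hence
\[
F_{10}=\frac1{24},\quad F_{20}=-\frac{\sqrt3}{16\pi},\quad F_{30}=\frac{\sqrt3}{32\pi},\quad
F_{10}'=-\frac{\sqrt3}{48\pi},\quad F_{20}'=\frac{\sqrt3}{24\pi}.
\]
From \eqref{eq:recF} we get $F_{11}=\mu^{-1}(\frac18-2F_{10})$ and $F_{22}=2\mu^{-2}(F_{11}+F_{20})$. At $\mu=1$ we then find $F_{11}=1/24$, and
\begin{align*}
F_{33}&=6F_{11}+6F_{20}-2F_{30}=\frac14-\frac{7\sqrt3}{16\pi},\\
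-F_{22}'&=6F_{11}+4F_{10}'+4F_{20}-2F_{20}'=\frac14-\frac{5\sqrt3}{12\pi}.
\end{align*}
Therefore
\[
\Lambda=\frac{15}4-\frac{51\sqrt3}{8\pi}=\frac{3(10\pi-17\sqrt3)}{8\pi}.
\]

\emph{Step 4: conclusion.} By \eqref{eq:ft}, the even series in \eqref{eq:13} corresponds to odd powers of $|t|$, up to a function with arbitrarily many derivatives. It contributes only a polynomial to $[I]_{10}$. Differentiating \eqref{eq:ft} at $n=10$ shows that $|t|^{10}\log|t|$ has the transform $2\pi^2\,11!\,|p|^{-13}$ for $p\ne0$. So the coefficient of $|t|^{10}\log|t|$ in $[I]_{10}$ is $64\pi^4\Lambda/(2\pi^2\,11!)=\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FHHS04}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and T.~{\O}.~S{\o}rensen.
Analyticity of the density of electronic wavefunctions.
\emph{Ark. Mat.} 42:87--106, 2004.

\bibitem{HS22}
P.~Hearnshaw and A.~V.~Sobolev.
Analyticity of the one-particle density matrix.
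\emph{Ann. Henri Poincar\'e} 23:707--738, 2022.

\bibitem{J22}
T.~Jecko.
On the analyticity of electronic reduced densities for molecules.
\emph{J. Math. Phys.} 63:013509, 2022.

\bibitem{C20}
J.~Cioslowski.
Off-diagonal derivative discontinuities in the reduced density matrices of electronic systems.
\emph{J. Chem. Phys.} 153:154108, 2020.

\bibitem{Kim}
J.~C.~Kimball.
Short-range correlations and the structure factor and momentum distribution of electrons.
\emph{J. Phys. A} 8:1513--1517, 1975.

\bibitem{HBZ}
J.~Hofmann, M.~Barth and W.~Zwerger.
Short-distance properties of Coulomb systems.
arXiv:1304.2891, 2013.

\bibitem{HS23}
P.~Hearnshaw and A.~V.~Sobolev.
The diagonal behaviour of the one-particle Coulombic density matrix.
\emph{Probab. Math. Phys.} 4:935--964, 2023.

\bibitem{H}
P.~Hearnshaw.
Boundedness of the fifth derivative for the one-particle Coulombic density matrix at the diagonal.
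arXiv:2301.02848, 2023.

\bibitem{JN}
T.~Jecko and C.~No\^us.
Regularity of the $(N-1)$-particle electronic reduced density matrix for molecules with fixed nuclei and $N$ electrons.
\emph{Lett. Math. Phys.}, 2025. arXiv:2407.03706.

\bibitem{FHHS09}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and T.~{\O}.~S{\o}rensen.
Analytic structure of many-body Coulombic wave functions.
\emph{Comm. Math. Phys.} 289:291--310, 2009.

\bibitem{S22}
A.~V.~Sobolev.
Eigenvalue asymptotics for the one-particle density matrix.
\emph{Duke Math. J.} 171:3481--3513, 2022.

\bibitem{FS26}
S.~Fournais and A.~V.~Sobolev.
Eigenvalue asymptotics for the one-particle density matrix and one-particle kinetic energy density operator.
arXiv:2608.09570, 2026.

\bibitem{Zh}
G.~M.~Zhislin.
Discussion of the spectrum of Schr\"odinger operators for systems of many particles.
\emph{Trudy Moskov. Mat. Obshch.} 9:81--120, 1960.

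\bibitem{LBG}
P.-F.~Loos, N.~J.~Bloomfield and P.~M.~W.~Gill.
Three-electron coalescence points in two and three dimensions.
arXiv:1510.08221, 2015.

\bibitem{FHHS02}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and T.~{\O}.~S{\o}rensen.
The electron density is smooth away from the nuclei.
\emph{Comm. Math. Phys.} 228:401--415, 2002.

\bibitem{FSo21}
S.~Fournais and T.~{\O}.~S{\o}rensen.
Estimates on derivatives of Coulombic wave functions and their electron densities.
\emph{J. Reine Angew. Math.} 775:1--38, 2021.

\bibitem{Ko}
V.~A.~Kondrat'ev.
Boundary value problems for elliptic equations in domains with conical or angular points.
\emph{Trudy Moskov. Mat. Obshch.} 16:209--292, 1967.

\bibitem{Me}
R.~B.~Melrose.
Calculus of conormal distributions on manifolds with corners.
\emph{Int. Math. Res. Not.} 1992(3):51--61, 1992.

\bibitem{ACN}
B.~Ammann, C.~Carvalho and V.~Nistor.
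Regularity for eigenfunctions of Schr\"odinger operators.
\emph{Lett. Math. Phys.} 101:49--84, 2012.

\bibitem{AMN}
B.~Ammann, J.~Mougel and V.~Nistor.
A regularity result for the bound states of $N$-body Schr\"odinger operators: blow-ups and Lie manifolds.
arXiv:2012.13902, 2020.

\bibitem{Ka}
T.~Kato.
On the eigenfunctions of many-particle systems in quantum mechanics.
\emph{Comm. Pure Appl. Math.} 10:151--177, 1957.

\bibitem{HHS01}
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and T.~{\O}.~S{\o}rensen.
Electron wavefunctions and densities for atoms.
\emph{Ann. Henri Poincar\'e} 2:77--100, 2001.

\bibitem{GS}
I.~M.~Gel'fand and G.~E.~Shilov.
\emph{Generalized Functions, Vol.~1}.
Academic Press, 1964.

\end{thebibliography}

\end{document}
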